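\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\allowdisplaybreaks

\begin{document}

\title[Optimal exponents for nonlinear Helmholtz equations]{The optimal range of exponents for nonlinear Helmholtz equations with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $p>2$ and $s\in[1,\infty]$ for which $-\Delta u-\lambda u=f(x,u)$ has uncountably many small solutions in $\R^n$ for every nonlinearity of size $Q(x)|u|^{p-1}$, with the matching Lipschitz bound and $Q\in L^s\cap L^\infty$. This extends a theorem of Mandel to its optimal range, endpoints included. For all other exponents we construct an equation of this type whose only bounded solution is zero. For $s=\infty$ the critical value of $p-1$ is the Strauss exponent.
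\end{abstract}

\maketitle

\section{Introduction and main results}

Time-harmonic waves in nonlinear media, for instance linearly polarized electric fields, are modelled by the nonlinear Helmholtz equation
\begin{equation}\label{eq:NLH}
 -\Delta u-\lambda u=f(x,u)\qquad\text{in }\R^n,
\end{equation}
where $n\geq2$ and $\lambda>0$. Nontrivial solutions of the linear equation decay no faster than $|x|^{\frac{1-n}{2}}$, so even a small nonlinearity acts on them over long distances. In this paper we find out exactly how fast $f$ has to vanish at $u=0$ in order to guarantee that these solutions survive.

\medskip

Let us begin with what is known. Guti\'errez \cite{Gut} constructed small solutions of the cubic equation for $n\in\{3,4\}$ by a contraction argument. Dual variational methods \cite{EW,MSY} apply to $f(x,u)=Q(x)|u|^{p-2}u$ when $p$ is not below the Stein--Tomas exponent $\frac{2(n+1)}{n-1}$. The microlocal approach of \cite{GHSZ} to polynomial nonlinearities of degree $p-1$ requires $p>\frac{2(n+1)}{n-1}$ as well. Smaller exponents have been reached under symmetry assumptions \cite{MMP,WY} or under pointwise decay assumptions on the coefficients \cite{CEW}. Without such assumptions the best result we know of is due to Mandel \cite{Man}, who considered the following class.
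\begin{itemize}
\item[(A)] $f:\R^n\times\R\to\R$ is a Carath\'eodory function, and there are $p>2$, $s\in[1,\infty]$ and $Q\in L^s(\R^n)\cap L^\infty(\R^n)$ such that for $x\in\R^n$ and $|z|,|z_1|,|z_2|\leq1$
\[
 |f(x,z)|\leq Q(x)|z|^{p-1},\quad
 |f(x,z_1)-f(x,z_2)|\leq Q(x)(|z_1|+|z_2|)^{p-2}|z_1-z_2|.
\]
\end{itemize}
Theorem~1 of \cite{Man} provides a continuum of solutions of \eqref{eq:NLH} provided that
\begin{equation}\label{eq:pM}
 p>p_M:=\max\Big\{2,\ \frac{2s(n^2+2n-1)-2n(n+1)}{(n^2-1)s}\Big\}.
\end{equation}

\medskip

We show that the true threshold is a different number $p_*=p_*(n,s)$. For $s\leq\frac{n+1}{2}$ put $p_*:=2$. For $s>\frac{n+1}{2}$ let $p_*$ be the unique solution $p>2$ of
\begin{equation}\label{eq:pstar}
 ps'=\frac{2}{n-1}\Big(n+\frac{1}{p-1}\Big),\qquad \frac1s+\frac1{s'}=1.
\end{equation}
The left side increases in $p$ and the right side decreases, so $p_*$ is well-defined. It is continuous and nondecreasing in $s$. The optimal condition on $p>2$ and $s$ turns out to be
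\begin{equation}\label{eq:range}
 p>p_*(n,s)\qquad\text{or}\qquad p=p_*(n,s)\geq s.
\end{equation}

As in \cite{Man}, the solutions are perturbations of the Herglotz waves
\[
 \widehat{h\,d\sigma_\lambda}(x):=\frac{1}{(2\pi)^{n/2}}\int_{S^{n-1}_\lambda}h(\xi)e^{-ix\cdot\xi}\,d\sigma_\lambda(\xi),
 \qquad S_\lambda^{n-1}:=\{\xi\in\R^n:|\xi|^2=\lambda\},
\]
where $\sigma_\lambda$ is the surface measure. With $m:=\lfloor\frac{n-1}{2}\rfloor+1$ the densities are taken from
\[
 H_\lambda^\delta:=\big\{h\in C^m(S_\lambda^{n-1};\C):h(\xi)=\overline{h(-\xi)},\ \|h\|_{C^m}\leq\delta\big\}.
\]
The far field of the solution $u_h$ will be given, with $\hat x:=x/|x|$, by
\[
 u_h^\infty(x):=\lambda^{\frac{n-3}{4}}\sqrt{\frac\pi2}\,
 \Real\Big(e^{i(\frac{n-3}{4}\pi-\sqrt\lambda|x|)}\Big(\widehat{f(\cdot,u_h)}(-\sqrt\lambda\hat x)+\frac{2i\sqrt\lambda}{\pi}h(\sqrt\lambda\hat x)\Big)\Big).
\]
The restriction of $\widehat{f(\cdot,u_h)}$ to the sphere is defined in Theorem~\ref{thm:LAP} below.

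\begin{thm}\label{thm:ex}
Assume $\lambda>0$, (A) and \eqref{eq:range}. Then there are $\delta>0$ and pairwise distinct strong solutions $(u_h)_{h\in H_\lambda^\delta}$ of \eqref{eq:NLH} such that $u_0=0$,
\[
 \|u_{h_1}-u_{h_2}\|_{W^{2,r}(\R^n)}\leq C_r\|h_1-h_2\|_{C^m}\qquad\text{for all }r\in\big(\tfrac{2n}{n-1},\infty\big),
\]
and
\[
 \lim_{R\to\infty}\frac1R\int_{B_R}\big|u_h(x)-|x|^{\frac{1-n}{2}}u_h^\infty(x)\big|^2\,dx=0.
\]
If moreover $(p-1)s'>\frac{2n}{n-1}$, then $|u_h(x)|\leq C\|h\|_{C^m}(1+|x|)^{\frac{1-n}{2}}$ for all $x\in\R^n$.
\end{thm}

Let us compare this with \eqref{eq:pM} for $s>\frac{n+1}{2}$. Equation \eqref{eq:pstar} can be written as
\[
 (p-2)\Big(\frac{(n-1)(p-1)}{2}+\frac ns-1\Big)=2-\frac{n+1}{s}.
\]
At $p=p_M$ the left side equals $\frac{n(n+3)}{(n+1)^2}$ times the right side. Hence $p_*<p_M$ in every dimension and for every $s>\frac{n+1}{2}$. For $s=\infty$ the number $p_*-1$ is the positive root of $(n-1)\kappa^2-(n+1)\kappa-2$. This is the Strauss exponent of the Schr\"odinger equation in $n-1$ space dimensions \cite{Str}. For $n=2,3,4$ the thresholds $\frac{14}{3},\frac72,\frac{46}{15}$ from \cite{Man} are thus replaced by $\frac{5+\sqrt{17}}{2}$, $2+\sqrt2$, $3$.

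\medskip

Our second result says that \eqref{eq:range} cannot be weakened, even if one asks for just one nontrivial bounded solution. It concerns the equation
\begin{equation}\label{eq:model}
 -\Delta u-\lambda u=\Gamma(x)|u|^{p-1}\qquad\text{in }\R^n,
\end{equation}
whose nonlinearity satisfies (A) with $Q=(p-1)|\Gamma|$.

\begin{thm}\label{thm:non}
Let $\lambda>0$, $p>2$, $s\in[1,\infty]$ and assume that \eqref{eq:range} fails. Then there is a real-valued $\Gamma\in C^\infty(\R^n)$, tending to zero at infinity and with $\|\Gamma\|_s+\|\Gamma\|_\infty$ as small as we please, such that $u=0$ is the only bounded real-valued solution of \eqref{eq:model}.
\end{thm}

The condition for pointwise decay in Theorem~\ref{thm:ex} is the one found in \cite{Man}. It is optimal, too.

\begin{thm}\label{thm:decay}
Let $\lambda>0$, $p>2$ and $(p-1)s'\leq\frac{2n}{n-1}$. Then there is a real-valued $\Gamma\in C^\infty(\R^n)\cap L^s(\R^n)\cap L^\infty(\R^n)$ such that $u=0$ is the only real-valued solution of \eqref{eq:model} for which $(1+|x|)^{\frac{n-1}{2}}u$ is bounded.
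\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] On the curve \eqref{eq:pstar} the inequality $p\geq s$ is equivalent to $(n-1)p^2-2np+2(n-1)\leq0$. So the second alternative in \eqref{eq:range} occurs precisely for $n=2$ and $\frac32<s\leq2+\sqrt2$. In all other cases a critical exponent $p_*>2$ belongs to the range of Theorem~\ref{thm:non}.
\item[(b)] For cubic nonlinearities in the plane ($n=2$, $p=4$) condition \eqref{eq:range} reads $s<7$, whereas \eqref{eq:pM} reads $s<6$.
\item[(c)] Optimality refers to the class (A). Our counterexamples are even in $u$ and their coefficients change sign. Theorem~\ref{thm:ex} covers $Q(x)|u|^{p-2}u$, but we do not claim that \eqref{eq:range} is necessary within this smaller class.
\end{itemize}
\end{rem}

Here is a heuristic explanation of $p_*$ for $s=\infty$. A wave has size $w^{\frac{1-n}{2}}$ at distance $w$ from the origin. If the coefficient oscillates there like $\cos(\sqrt\lambda x_n)$, the nonlinearity emits a beam along the $x_n$-axis of width $w$ and amplitude $b=w^{1-\frac{(n-1)(p-1)}{2}}$. This beam does not spread before it has travelled the distance $w^2$. Its self-interaction therefore has size $w^2b^{p-2}$, which tends to zero exactly for $p>p_*$.

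\medskip

The proof of Theorem~\ref{thm:ex} uses the fixed point equation of \cite{Gut,Man}, but in $L^q$-versions of the Agmon--H\"ormander spaces. Closing the estimates with one pair of dual exponents is the idea of Strauss \cite{Str}. At the endpoint we refine it by real interpolation. Theorem~\ref{thm:non} rests on the test function method \cite{MP}, applied on Knapp tubes as they occur in the linear counterexample of Ionescu and Jerison \cite{IJ}. For $p<p_*$ we play an upper bound for the nonlinear term off against a lower bound coming from the linear wave. This comparison was used for wave equations in \cite{ISW}. Miyazaki and Sobajima \cite{MS} used it to exclude scattering for Schr\"odinger equations without gauge invariance below the Strauss exponent, see also \cite{GMT}. The papers \cite{MS,GMT} do not treat the critical exponent. We handle it by adding up beams from many scales, which is a counterpart of the logarithmic gain known for critical wave equations \cite{YZ}.

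\medskip

The linear theory is collected in Section~\ref{sec:lin}. Theorems~\ref{thm:ex}, \ref{thm:non} and \ref{thm:decay} are proved in Sections~\ref{sec:ex}, \ref{sec:non} and \ref{sec:decay}, and the Appendix contains the proof of the resolvent estimate.

By rescaling we may and will assume $\lambda=1$. We abbreviate
\[
 \nu:=\frac{n-1}{2},\qquad \kappa:=p-1>1,\qquad \langle x\rangle:=(1+|x|^2)^{1/2},\qquad x=(x',x_n).
\]
The open ball of radius $R$ about the origin is $B_R$, and the Fourier transform is unitary. We fix $\zeta\in C_c^\infty(B_{3/4})$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_{1/2}$, and we put $\zeta_\rho:=\zeta(\cdot/\rho)$.

\section{Herglotz waves and a Limiting Absorption Principle}\label{sec:lin}

We need the following consequence of the method of stationary phase.

\begin{prop}[Proposition 1 in \cite{Man}]\label{prop:herglotz}
Let $h\in C^m(S^{n-1};\C)$ satisfy $h(\xi)=\overline{h(-\xi)}$. Then $\widehat{h\,d\sigma}$ is a real-valued solution of $\Delta\phi+\phi=0$ with $|\widehat{h\,d\sigma}(x)|\leq C\|h\|_{C^m}\langle x\rangle^{-\nu}$ and
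\[
 \lim_{R\to\infty}\frac1R\int_{B_R}\Big|\widehat{h\,d\sigma}(x)-\sqrt{\tfrac2\pi}\,|x|^{-\nu}\Real\big(e^{i(\frac{n-1}{4}\pi-|x|)}h(\hat x)\big)\Big|^2dx=0.
\]
\end{prop}

Let $\Psi$ be the real part of the outgoing fundamental solution of $-\Delta-1$. We split it as
\[
 \Psi=\Psi_0+\Psi_1,\qquad \Psi_0:=\zeta\Psi\in L^1(\R^n),\qquad |\Psi_1(x)|\leq C\langle x\rangle^{-\nu}.
\]
For real-valued $g\in L^1(\R^n)$ with compact support, the asymptotics of the Hankel functions give $\Psi*g=\mathcal Ag+O(|x|^{-\nu-1})$ as $|x|\to\infty$, where
\[
 \mathcal Ag(x):=\sqrt{\tfrac\pi2}\,|x|^{-\nu}\Real\big(e^{i(\frac{n-3}{4}\pi-|x|)}\hat g(-\hat x)\big).
\]
The estimates of Agmon and H\"ormander (\cite{AH}, \cite[Chapter XIV]{Hor}) imply that for $R,\rho\geq1$ and $g\in L^2(\R^n)$ vanishing outside $B_\rho$
\begin{equation}\label{eq:AH}
 \|\Psi*g\|_{L^2(B_R)}\leq C(R\rho)^{1/2}\|g\|_2,\qquad \|\hat g\|_{L^2(S^{n-1})}\leq C\rho^{1/2}\|g\|_2 .
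\end{equation}

Let $A_0:=B_1$ and $A_j:=B_{2^j}\sm B_{2^{j-1}}$ for $j\geq1$. For $2\leq t<\infty$ we introduce Banach spaces $X_t,Y_t$ of real-valued functions through the norms
\[
 \|u\|_{X_t}:=\sup_{j\geq0}2^{j(\nu-\frac nt)}\|u\|_{L^t(A_j)},\qquad
 \|g\|_{Y_t}:=\sum_{k\geq0}2^{\frac kt}\|g\|_{L^{t'}(A_k)}.
\]
So $u\in X_t$ means that $u$ decays like $|x|^{-\nu}$ in the sense of $L^t$-averages. We have $\langle\cdot\rangle^{-\nu}\in X_t$, and there are continuous embeddings
\begin{equation}\label{eq:emb}
 X_t\subset X_r\quad(2\leq r\leq t),\qquad X_r\subset L^r(\R^n)\quad\big(r>\tfrac{2n}{n-1}\big).
\end{equation}
The following Limiting Absorption Principle is proved in the Appendix.

\begin{thm}\label{thm:LAP}
Let $t\in\mathcal I:=\big(\frac{2n}{n-1},\frac{2(n+1)}{n-1}\big)$. Then
\[
 \|\Psi_0*u\|_{X_t}\leq C\|u\|_{X_t},\qquad \|\Psi_1*g\|_{X_t}+\|\Psi_1*g\|_\infty\leq C\|g\|_{Y_t}.
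\]
For $g\in Y_t$ we have $(-\Delta-1)(\Psi*g)=g$ in the sense of distributions. The limit $\hat g:=\lim_{R\to\infty}\widehat{g\one_{B_R}}$ exists in $L^2(S^{n-1})$, and
\[
 \lim_{R\to\infty}\frac1R\int_{B_R}|\Psi_1*g-\mathcal Ag|^2\,dx=0.
\]
\end{thm}

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

We look for fixed points of
\[
 T(u,h):=\widehat{h\,d\sigma}+\Psi*f(\cdot,u).
\]
Up to a constant factor in $Q$, assumption (A) remains true if $s$ is increased or if $p>2$ is decreased. In the case $p>p_*$ we may therefore assume that $s>\frac{n+1}{2}$ and that $p$ is as close to $p_*(n,s)$ as we like. In view of \eqref{eq:pstar} we then have, in both cases of \eqref{eq:range},
\begin{equation}\label{eq:q}
 q:=ps'\in\mathcal I,\qquad \frac1{q'}=\frac1s+\frac\kappa q,\qquad \nu\kappa\geq\frac{n\kappa+1}{q}.
\end{equation}
The last inequality is an equality exactly for $p=p_*$.

\begin{prop}\label{prop:spaces}
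There are $t_+\leq t_-$ in $\mathcal I$ and Banach lattices $X,Y$ of functions on $\R^n$ with continuous embeddings $X_{t_-}\subset X\subset X_{t_+}$ and $Y\subset Y_{t_+}+Y_{t_-}$ such that
\begin{gather}
 \|\Psi_0*u\|_X\leq C\|u\|_X,\qquad \|\Psi_1*g\|_X+\|\Psi_1*g\|_\infty\leq C\|g\|_Y,\label{eq:lin}\\
 \|Q|u|^\kappa\|_Y\leq C\|Q\|_s\|u\|_X^\kappa.\label{eq:nonlin}
\end{gather}
\end{prop}

\begin{proof}
If $p>p_*$, take $t_\pm:=q$, $X:=X_q$ and $Y:=Y_q$. Then \eqref{eq:lin} is contained in Theorem~\ref{thm:LAP}. H\"older's inequality gives
\[
 \|Q|u|^\kappa\|_{Y_q}\leq\|Q\|_s\sum_{k\geq0}2^{\frac kq}\|u\|_{L^q(A_k)}^\kappa
 \leq\|Q\|_s\|u\|_{X_q}^\kappa\sum_{k\geq0}2^{k(\frac{n\kappa+1}{q}-\nu\kappa)},
\]
and the series converges.

\medskip

Now let $p=p_*\geq s$. Choose $\eta>0$ so small that $\frac1{t_\pm}:=\frac1q\pm\eta$ defines exponents $t_\pm\in\mathcal I$. Let $\|u\|_X$ be the infimum of $\|a\|_{\ell^s(\Z)}$ over all representations
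\begin{equation}\label{eq:rep}
 u=\sum_{i\in\Z}u_i,\qquad \|u_i\|_{X_{t_\pm}}\leq2^{\mp\eta i}a_i\quad\text{for both signs}.
\end{equation}
Such series converge absolutely in $X_{t_+}+X_{t_-}$, hence almost everywhere. Define $Y$ in the same way from $Y_{t_\pm}$. These are the real interpolation spaces $(X_{t_+},X_{t_-})_{1/2,s}$ and $(Y_{t_+},Y_{t_-})_{1/2,s}$, so they are complete \cite[Chapter 3]{BL}. The lattice property, the embeddings and \eqref{eq:lin} follow directly from the definition, \eqref{eq:emb} and Theorem~\ref{thm:LAP}.

To prove \eqref{eq:nonlin} we first pass from \eqref{eq:rep} to pieces with disjoint supports. Let $E_i$ be the set of points where $u\neq0$ and $i$ is the least integer with $\sum_{l\leq i}|u_l|\geq\frac12\sum_{l}|u_l|$. These sets partition $\{u\neq0\}$ up to a null set. On $E_i$ we have both $|u|\leq2\sum_{l\geq i}|u_l|$ and $|u|\leq2\sum_{l\leq i}|u_l|$. Using the first bound in $X_{t_+}$ and the second in $X_{t_-}$ we get
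\[
 \|u\one_{E_i}\|_{X_{t_\pm}}\leq2^{\mp\eta i}\tilde a_i,\qquad
 \tilde a_i:=2\sum_l2^{-\eta|i-l|}a_l,\qquad \|\tilde a\|_{\ell^s}\leq C\|a\|_{\ell^s}.
\]
Define $r_\pm$ by $\frac1{r_\pm}:=\frac1q\mp\frac\eta\kappa$, so that $\frac{1}{t_\pm'}=\frac1s+\frac{\kappa}{r_\pm}$. Since $\kappa>1$, these exponents lie between $t_+$ and $t_-$. So H\"older's inequality yields $\|u\one_{E_i}\|_{X_{r_\pm}}\leq2^{\pm\eta i/\kappa}\tilde a_i$. Put
\[
 g_{k,i}:=Q|u|^\kappa\one_{A_k\cap E_i},\qquad b_{k,i}:=\|Q\|_{L^s(A_k\cap E_i)}.
\]
Because of the equality in \eqref{eq:q} we obtain
\[
 \|g_{k,i}\|_{Y_{t_\pm}}\leq2^{\frac{k}{t_\pm}}\,b_{k,i}\,2^{k\kappa(\frac{n}{r_\pm}-\nu)}\,2^{\pm\eta i}\tilde a_i^\kappa
 =2^{\mp\eta((n-1)k-i)}\,b_{k,i}\,\tilde a_i^\kappa .
\]
Let $G_l$ be the sum of the $g_{k,i}$ over $P_l:=\{(k,i):(n-1)k-i=l\}$. Then $Q|u|^\kappa=\sum_lG_l$. Each $i$ occurs at most once in $P_l$, so
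\[
 \|G_l\|_{Y_{t_\pm}}\leq2^{\mp\eta l}c_l,\qquad
 c_l:=\Big(\sum_{(k,i)\in P_l}b_{k,i}^s\Big)^{1/s}\|\tilde a\|_{\ell^{\kappa s'}}^\kappa .
\]
The sets $A_k\cap E_i$ are disjoint, and $p\geq s$ is equivalent to $\kappa s'\geq s$. Hence $\|c\|_{\ell^s}\leq\|Q\|_s\|\tilde a\|_{\ell^s}^\kappa$, which proves \eqref{eq:nonlin}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:ex}:}

\medskip

\noindent\textit{Step 1: The fixed point.}
Let $Z:=X\cap L^\infty(\R^n)$ with the sum of the two norms. If $\|v\|_X=\|w\|_X=1$, then $|w|^{p-2}|v|\leq(|v|+|w|)^\kappa$ and \eqref{eq:nonlin} bound $Q|w|^{p-2}|v|$ in $Y$. By homogeneity,
\[
 \|Q|w|^{p-2}|v|\|_Y\leq C\|w\|_X^{p-2}\|v\|_X\qquad\text{for all }v,w\in X.
\]
So for $u,v$ in the closed ball of radius $\varrho\leq1$ in $Z$, assumption (A) gives
\[
 \|f(\cdot,u)-f(\cdot,v)\|_Y+\|f(\cdot,u)-f(\cdot,v)\|_Z\leq C\varrho^{p-2}\|u-v\|_Z .
\]
From \eqref{eq:lin} and Proposition~\ref{prop:herglotz} we infer
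\[
 \|T(u,h_1)-T(v,h_2)\|_Z\leq C\varrho^{p-2}\|u-v\|_Z+C\|h_1-h_2\|_{C^m}.
\]
Moreover $T(0,0)=0$. We choose first $\varrho$ and then $\delta$ small. For $h\in H_1^\delta$ the map $T(\cdot,h)$ is then a contraction of this ball with constant $\frac12$. Its fixed point $u_h$ satisfies $u_0=0$ and $\|u_{h_1}-u_{h_2}\|_Z\leq C\|h_1-h_2\|_{C^m}$. By Theorem~\ref{thm:LAP} it solves \eqref{eq:NLH} in the sense of distributions. If $u_{h_1}=u_{h_2}$, then the measure $(h_1-h_2)\,d\sigma$ has vanishing Fourier transform, so $h_1=h_2$.

\medskip

\noindent\textit{Step 2: Estimates in $W^{2,r}(\R^n)$.}
By \eqref{eq:emb}, $Z$ embeds into $L^r(\R^n)$ for all $r>\frac{2n}{n-1}$. The difference $v:=u_{h_1}-u_{h_2}$ satisfies $|(-\Delta+1)v|\leq C|v|$. For $r<\infty$ this implies
\[
 \|v\|_{W^{2,r}(\R^n)}\leq C_r\|v\|_r\leq C_r\|h_1-h_2\|_{C^m}.
\]

\noindent\textit{Step 3: The far field.}
The function $g:=f(\cdot,u_h)$ is bounded and belongs to $Y_{t_+}+Y_{t_-}\subset L^{t_+'}(\R^n)+L^{t_-'}(\R^n)$. Since $t_\pm'<2$, both $g$ and $\Psi_0*g$ lie in $L^2(\R^n)$, so $\Psi_0*g$ does not contribute to the far field. The other two terms of $u_h=\widehat{h\,d\sigma}+\Psi_1*g+\Psi_0*g$ are described by Proposition~\ref{prop:herglotz} and Theorem~\ref{thm:LAP}. Their leading parts add up to $|x|^{-\nu}u_h^\infty$.

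\medskip

\noindent\textit{Step 4: Pointwise decay.}
Here $p,s$ denote the original exponents, and we assume $\nu\kappa s'>n$. Then $\langle\cdot\rangle^{-\nu\kappa}\in L^{s'}(\R^n)$. From
\[
 \langle x\rangle^\nu\langle x-y\rangle^{-\nu}\langle y\rangle^{-\nu\kappa}\leq C\big(\langle y\rangle^{-\nu\kappa}+\langle x-y\rangle^{-\nu\kappa}\big)
\]
and H\"older's inequality we get $|\Psi_1|*(Q\langle\cdot\rangle^{-\nu\kappa})\leq C\langle\cdot\rangle^{-\nu}$. The same bound holds for $\Psi_0$ because $Q$ is bounded. So $|u|\leq\alpha\langle\cdot\rangle^{-\nu}$ with $\alpha\leq1$ implies $|T(u,h)|\leq C_1(\|h\|_{C^m}+\alpha^\kappa)\langle\cdot\rangle^{-\nu}$. For small $\delta$ the bound with $\alpha=2C_1\|h\|_{C^m}$ is therefore preserved by $T(\cdot,h)$. It passes to $u_h$, which is the uniform limit of the iterates of $0$. \qed

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}

Fix a smooth $2\pi$-periodic function $\gamma:\R\to[-1,1]$ such that
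\[
 \gamma(t)\cos t\geq\tfrac14|\gamma(t)|\quad\text{for all }t,\qquad |\gamma(t)|=1\quad\text{if }|\cos t|\geq\tfrac12 .
\]
We regard $\gamma=\gamma(x_n)$ as a function on $\R^n$ and look for a coefficient of the form $\Gamma=\gamma W$. For $M\geq1$ we call $(W,u)$ an \emph{$M$-solution} if $W:\R^n\to[0,1]$ is measurable, $u$ is real-valued, $|u|\leq M$ and
\[
 -\Delta u-u=F:=\gamma W|u|^\kappa
\]
in the sense of distributions. Then $u\in W^{2,r}_{loc}(\R^n)$ for all $r<\infty$. The choice of $\gamma$ ensures that
\begin{equation}\label{eq:sign}
 F\phi\geq\tfrac18|F|\qquad\text{wherever }|\phi-\cos x_n|\leq\tfrac18 .
\end{equation}

The function $W$ will be a sum of compactly supported barriers, each of which forces $u$ to be small in the region it encloses. To measure the wave that leaves a ball $B_R$, $R\geq1$, we use
\[
 \Lambda_R(u):=\sup_\phi\Big|\int_{\R^n}u\,(\Delta+1)\phi\Big| .
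\]
The supremum is taken over all $\phi\in C^\infty(\R^n)$ with $\phi=0$ in $B_R$, $(\Delta+1)\phi=0$ outside $B_{3R/2}$ and $|\phi|+|\nabla\phi|\leq|x|^{-\nu}$.

\begin{prop}\label{prop:compact}
For $R,M\geq1$ and $\eps>0$ there is $\eta>0$ with the following property. If $(W,u)$ is an $M$-solution with $W=0$ in $B_{2R}\sm B_R$ and $\Lambda_R(u)\leq\eta$, then $|u|\leq\eps$ in $B_R$.
\end{prop}

\begin{proof}
Otherwise there are such $M$-solutions $(W_k,u_k)$ with $\Lambda_R(u_k)\to0$ and $\sup_{B_R}|u_k|>\eps$. Along a subsequence, $W_k\to W$ weakly-$*$ in $L^\infty(\R^n)$ and, by interior elliptic estimates, $u_k\to u$ locally uniformly. The limit is an $M$-solution with $u\not\equiv0$, $\Lambda_R(u)=0$ and $\Delta u+u=0$ for $R<|x|<2R$.

Let $P$ be a real spherical harmonic and let $J$ be any real solution of the associated radial equation. Then $\phi_0(x):=J(|x|)P(\hat x)$ solves $\Delta\phi_0+\phi_0=0$ in $\R^n\sm\{0\}$, and $J,J'=O(r^{-\nu})$ at infinity. Hence a positive multiple of $(1-\zeta_{2R})\phi_0$ is allowed in the definition of $\Lambda_R$. For $\frac32R<r<2R$, Green's formula on $B_r$ gives
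\[
 \int_{S^{n-1}}\big(J'(r)u(r\omega)-J(r)\partial_ru(r\omega)\big)P(\omega)\,d\sigma(\omega)=0 .
\]
Choosing $J(r)=0$ and $J'(r)=1$ we see that $u(r\,\cdot)$ is orthogonal to all spherical harmonics. So $u$ vanishes on an annulus. Since $|\Delta u|\leq C|u|$, the unique continuation principle \cite[Section 17.2]{Hor} yields $u\equiv0$, a contradiction.
\end{proof}

The nonlinearity gives no direct information about $u$ in the slabs where $\gamma$ vanishes. These slabs are thin enough for this to be harmless.

\begin{prop}\label{prop:gap}
There is $c=c(n)>0$ such that the following holds. Let $(W,u)$ be an $M$-solution and $k\in\N$. Let $E',E$ be bounded measurable sets with $E'+B_d\subset E$, and let $\chi:\R^n\to[0,1]$ have Lipschitz constant $L$. Then, with $C=C(n,p,M,k)$,
\[
 \int_{E'}\chi^k|u|\leq C\int_E\chi^k|\gamma||u|+C|E'|\big(L^k+e^{-cd/2}\big).
\]
\end{prop}

\begin{proof}
Kato's inequality gives $(-\Delta-1)|u|\leq M^{\kappa-1}|\gamma||u|$ in the sense of distributions. Let $e_y(x):=e^{-c\langle x-y\rangle}$. For small $c$ we have
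\[
 (-\Delta-1)(e_y\sin^2x_n)\geq\big(1-3\cos^2x_n-\tfrac18\big)e_y\geq\big(\tfrac18-3|\gamma|\big)e_y .
\]
Since $u$ is bounded, we may test with $e_y\sin^2x_n$, and we find $\int|u|e_y\leq C\int|\gamma||u|e_y$. The local maximum principle \cite[Theorem 9.20]{GT} gives $|u(y)|\leq C\int_{y+B_1}|u|$. Consequently
\[
 |u(y)|\leq C\int_{\R^n}|\gamma(x_n)||u(x)|e^{-c|x-y|}\,dx .
\]
We multiply by $\chi(y)^k$, use $\chi(y)^k\leq2^k(\chi(x)^k+L^k|x-y|^k)$ and integrate over $y\in E'$. The claim follows since $|u|\leq M$ and $|x-y|\geq d$ for $x\notin E$.
\end{proof}

From now on we fix $R,M\geq1$ and $\eps\in(0,\frac13]$. Constants $C$ may depend on these numbers and on $n,p,s$. They do not depend on $(W,u)$ or on the parameters $\rho,w,N,\rho_j$ below. We use the sets
\[
 S(\rho):=\{\tfrac\rho4\leq|x|\leq\rho\},\qquad \mathcal T(w):=\{|x'|\leq w,\ |x_n|\leq w^2\},\qquad U(w):=\mathcal T(6w)\sm\mathcal T(3w)
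\]
and the exponents
\[
 \mu:=\frac n{s'}-\nu\kappa,\qquad
 \bar\mu:=\frac{(n-1)\kappa-\frac{n+1}{s'}}{\kappa-1}=n-1-\frac{2-\frac{n+1}{s}}{\kappa-1}.
\]
If $N\geq1$ and $W\geq\eps(N|E|)^{-1/s}$ on a set $E$, then H\"older's inequality shows for all $0\leq\psi\leq1$
\begin{equation}\label{eq:holder}
 \int_E\psi|\gamma||u|\leq C|E|\Big(N^{1/s}|E|^{-1/s'}\int_E\psi^\kappa|F|\Big)^{1/\kappa}.
\end{equation}
The next result contains the lower and the upper bound for $F$ that we are going to compare.

\begin{prop}\label{prop:two}
Let $(W,u)$ be an $M$-solution, $N\geq1$ and $\rho,w\geq20R$.
\begin{itemize}
\item[(i)] If $W\geq\eps(N|S(\rho)|)^{-1/s}$ on $S(\rho)$, then
\[
 \Lambda_R(u)\leq\int_{B_\rho\sm B_R}|F||x|^{-\nu}+C\Big(N^{1/s}\rho^{-\mu}\int_{S(\rho)}|F|\Big)^{1/\kappa}+\frac C\rho .
\]
\item[(ii)] If $W\geq\eps|U(w)|^{-1/s}$ on $U(w)$, then $\int_{\mathcal T(4w)}|F|\leq Cw^{\bar\mu}$.
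\end{itemize}
\end{prop}

\begin{proof}
(i) For $\phi$ as in the definition of $\Lambda_R$ we test the equation with $\phi\zeta_\rho$ and get
\[
 \int u\,(\Delta+1)\phi=-\int F\phi\zeta_\rho-\int u\,(2\nabla\phi\cdot\nabla\zeta_\rho+\phi\Delta\zeta_\rho).
\]
The last integral is bounded by $C\rho^{-1-\nu}\int_{\rho/2\leq|x|\leq3\rho/4}|u|$. By Proposition~\ref{prop:gap} with $\chi=1$ and $d=\rho/4$ this is at most $C\rho^{-1-\nu}\int_{S(\rho)}|\gamma||u|+C/\rho$. Now apply \eqref{eq:holder} and note that $n-1-\nu=\nu$.

\smallskip

(ii) Let $\chi(x):=\chi_0(x'/w,x_n/w^2)$, where $\chi_0$ is smooth, $0\leq\chi_0\leq1$, $\chi_0=1$ on $\mathcal T(4)$ and $\supp\chi_0\subset\mathcal T(5)$. Fix $k\in\N$ with $k\kappa\geq k+2$ and $n-1-k\leq\bar\mu$. With $E':=\mathcal T(5w)\sm\mathcal T(4w)$ we have
\[
 |(\Delta+1)(\chi^{k+2}\cos x_n)|\leq Cw^{-2}\chi^k\one_{E'},\qquad E'+B_w\subset U(w).
\]
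Put $I:=\int|F|\chi^{k+2}<\infty$ and test the equation with $\chi^{k+2}\cos x_n$. Then \eqref{eq:sign}, Proposition~\ref{prop:gap} and \eqref{eq:holder} give
\[
 I\leq Cw^{-2}\int_{U(w)}\chi^k|\gamma||u|+Cw^{n-1-k}
 \leq Cw^{n-1}\big(w^{-\frac{n+1}{s'}}I\big)^{1/\kappa}+Cw^{\bar\mu}.
\]
The first term on the right equals $Cw^{\bar\mu(1-1/\kappa)}I^{1/\kappa}$, so Young's inequality yields $I\leq Cw^{\bar\mu}$.
\end{proof}

We can now construct a barrier.

\begin{prop}\label{prop:barrier}
Assume that \eqref{eq:range} fails and let $\eta>0$. Then there are $R'>2R$ and a smooth function $V$ such that
\[
 \supp V\subset B_{R'}\sm B_{2R},\qquad 0\leq V\leq3\eps,\qquad \|V\|_s\leq C_n\eps,
\]
and every $M$-solution $(W,u)$ with $W=V$ in $B_{R'}\sm B_R$ satisfies $\Lambda_R(u)\leq\eta$. The constant $C_n$ depends only on $n$.
\end{prop}

\begin{proof}
Since \eqref{eq:range} fails, we have $s>\frac{n+1}{2}$ and either $p<p_*$ or $p=p_*<s$. A computation shows
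\[
 (\kappa-1)(\bar\mu-\mu)=\nu\kappa p-\frac{n\kappa+1}{s'}.
\]
Hence \eqref{eq:pstar} gives
\begin{equation}\label{eq:crit}
 0<\mu=\bar\mu=\frac{n-1}{ps'}<\nu,\qquad \nu\kappa-\frac1{s'}=\kappa\mu\qquad\text{if }p=p_*.
\end{equation}
As $\bar\mu$ increases with $p$, we also get $\bar\mu<\min\{\mu,\nu\}$ if $p<p_*$.

For a bounded set $E$ let $V_E$ be a smooth function with $0\leq V_E\leq|E|^{-1/s}$ that equals $|E|^{-1/s}$ on $E$ and is supported in $E+B_1$. All sets used below satisfy $1\leq|E|\leq|E+B_1|\leq C_n|E|$, so that $V_E\leq1$ and $\|V_E\|_s\leq C_n$. The barrier will depend on a large parameter $w$, and we always choose $R'$ with $\mathcal T(7w)\subset B_{R'}$.

\medskip

\noindent\textit{Step 1: The case $p<p_*$.}
Take $V:=\eps V_{S(w)}+\eps V_{U(w)}$. Since $B_w\subset\mathcal T(4w)$, both parts of Proposition~\ref{prop:two} with $\rho=w$ and $N=1$ give
\[
 \Lambda_R(u)\leq C\big(w^{\bar\mu-\nu}+w^{(\bar\mu-\mu)/\kappa}+w^{-1}\big).
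\]
This is less than $\eta$ for large $w$. In the remaining steps we assume $p=p_*<s$.

\medskip

\noindent\textit{Step 2: Beams.}
For $\rho\geq20$ choose $g_\rho\in C^\infty(S^{n-1})$ with integral one and $0\leq g_\rho\leq C\rho^{n-1}$, supported within distance $\frac{1}{16\rho}$ of the north pole. Then
\[
 \phi_\rho(x):=\int_{S^{n-1}}g_\rho(\omega)\cos(x\cdot\omega)\,d\sigma(\omega)
\]
solves $\Delta\phi_\rho+\phi_\rho=0$ and satisfies $|\phi_\rho-\cos x_n|\leq\frac18$ in $B_{2\rho}$. Write $\Phi_\rho:=|\phi_\rho|+|\nabla\phi_\rho|$ and $\mathcal C_\rho:=\{|x'|\leq|x|/\rho\}$. The phase is stationary only at $\omega=\pm\hat x$, and for $x\notin\mathcal C_\rho$ these points stay away from $\supp g_\rho$. So for fixed $\rho$ and all sufficiently large $|x|$, the method of stationary phase \cite[Section 7.7]{Hor} yields
\begin{equation}\label{eq:beam}
 \Phi_\rho(x)\leq C\rho^{n-1}|x|^{-\nu}\quad\text{in }\mathcal C_\rho,\qquad
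 \Phi_\rho(x)\leq|x|^{-n-1}\quad\text{outside }\mathcal C_\rho .
\end{equation}
How large $|x|$ has to be depends on $\rho$, but $C$ does not. In particular $K(\rho):=1+\sup_x|x|^\nu\Phi_\rho(x)$ is finite.

\medskip

\noindent\textit{Step 3: The barrier.}
Let $N\in\N$ be large. Since $\mu<\nu$, we can successively choose $\rho_1,\dots,\rho_N$ such that
\begin{equation}\label{eq:radii}
 \rho_1\geq20RN,\quad \rho_1^{\mu-\nu}\leq N^{-2},\qquad
 \rho_i\geq10\rho_j,\quad K(\rho_j)\rho_i^{\mu-\nu}\leq N^{-2}\quad(j<i).
\end{equation}
After that we choose $w\geq\rho_N$ large. The symbol $o(1)$ refers to $w\to\infty$ with $N,\rho_1,\dots,\rho_N$ fixed, uniformly in $(W,u)$. Put $D_j:=S(w\rho_j)\cap\{|x'|\leq2w\}$. The measure of $D_j$ is comparable to $w^n\rho_j$. We define
\[
 V:=\eps N^{-1/s}\sum_{j=1}^NV_{S(\rho_j)}+\eps N^{-1/s}\sum_{j=1}^NV_{D_j}+\eps V_{U(w)}.
\]
Within each sum the supports are disjoint, so $V$ obeys the stated bounds. The last two terms vanish in $B_w$. For an $M$-solution as in the statement set
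\[
 a_j:=\rho_j^{-\mu}\int_{S(\rho_j)+B_1}|F|,\qquad
 b_j:=\Big(N^{1/s}w^{-\mu}\int_{D_j}|F|\Big)^{1/\kappa}.
\]
The sets $D_j$ are disjoint subsets of $\mathcal T(4w)$. So Proposition~\ref{prop:two}(ii) and $\bar\mu=\mu$ imply
\begin{equation}\label{eq:b}
 \sum_{j=1}^Nb_j^\kappa\leq CN^{1/s}.
\end{equation}
On the other hand, Proposition~\ref{prop:two}(i) and \eqref{eq:radii} give for every $j$
\begin{equation}\label{eq:flux}
 \Lambda_R(u)\leq CN^{-2}\sum_{i=1}^Na_i+C\big(N^{1/s}a_j\big)^{1/\kappa}+\frac CN .
\end{equation}

\medskip

\noindent\textit{Step 4: The $j$-th shell is felt in $D_j$.}
We claim that
\begin{equation}\label{eq:ab}
 a_j\leq Cb_j+CN^{-2}\sum_{i=1}^Na_i+o(1)\qquad(j=1,\dots,N).
\end{equation}
Let $z:=w\rho_j$ and $D_j':=\mathcal C_{\rho_j}\cap\{\frac z2\leq|x|\leq\frac{3z}{4}\}$. Testing the equation with $\phi_{\rho_j}\zeta_z$ and using \eqref{eq:beam} we get
\begin{equation}\label{eq:test}
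 \int F\phi_{\rho_j}\zeta_z\leq\frac Cz\int_{z/2\leq|x|\leq3z/4}|u|\Phi_{\rho_j}
 \leq C\rho_j^{n-1}z^{-1-\nu}\int_{D_j'}|u|+o(1).
\end{equation}
We have $D_j'+B_w\subset D_j$. By Proposition~\ref{prop:gap}, \eqref{eq:holder} and \eqref{eq:crit}, the right side is at most
\[
 C(w\rho_j)^\nu\Big(N^{1/s}(w^n\rho_j)^{-1/s'}\int_{D_j}|F|\Big)^{1/\kappa}+o(1)=C\rho_j^\mu b_j+o(1).
\]
The integrand on the left of \eqref{eq:test} vanishes outside the following disjoint regions.
\begin{itemize}
\item The ball $B_{2\rho_j}$ contributes at least $\frac18\int_{B_{2\rho_j}}|F|\geq\frac18\rho_j^\mu a_j$, by \eqref{eq:sign}.
\item For $i>j$ the set $S(\rho_i)+B_1$ contributes at most $CK(\rho_j)\rho_i^{\mu-\nu}a_i\leq CN^{-2}a_i$ in absolute value.
\item The part of $B_z\sm B_w$ inside $\mathcal C_{\rho_j}$ lies in $\mathcal T(w)$. By Proposition~\ref{prop:two}(ii) it contributes at most $CK(\rho_j)w^{\mu-\nu}=o(1)$ in absolute value.
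\item The part of $B_z\sm B_w$ outside $\mathcal C_{\rho_j}$ contributes $o(1)$, by \eqref{eq:beam} and $|F|\leq M^\kappa$.
\end{itemize}
Dividing by $\rho_j^\mu\geq1$ we arrive at \eqref{eq:ab}.

\medskip

\noindent\textit{Step 5: Conclusion.}
Taking $\ell^\kappa$-norms in \eqref{eq:ab} gives
\[
 \|a\|_{\ell^\kappa}\leq C\|b\|_{\ell^\kappa}+CN^{-1}\|a\|_{\ell^\kappa}+o(1).
\]
If first $N$ and then $w$ are large, \eqref{eq:b} yields $\sum_ja_j^\kappa\leq CN^{1/s}$. Hence $\sum_ia_i\leq CN$, and $a_j^\kappa\leq CN^{1/s-1}$ for at least one $j$. With this $j$, \eqref{eq:flux} becomes
\[
 \Lambda_R(u)\leq CN^{-1}+CN^{\frac{1}{\kappa^2}(\frac ps-1)}.
\]
Since $p<s$, this is less than $\eta$ for large $N$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:non}:}
Let $\eps_0\in(0,\frac13]$, $\eps_k:=2^{-k}\eps_0$ and $R_1:=1$. Given $R_k$, let $\eta_k$ be the number from Proposition~\ref{prop:compact} for $(R,M,\eps)=(R_k,k,\eps_k)$. For these parameters and $\eta=\eta_k$, Proposition~\ref{prop:barrier} provides a barrier $V_k$ and a radius $R_{k+1}:=R'>2R_k$. Put
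\[
 W:=\sum_{k\geq1}V_k,\qquad \Gamma:=\gamma W.
\]
The supports of the $V_k$ are disjoint and move to infinity. So $0\leq W\leq1$, the function $\Gamma$ is smooth and tends to zero, and $\|\Gamma\|_s+\|\Gamma\|_\infty\leq(C_n+3)\eps_0$.

If $u$ is a bounded solution of \eqref{eq:model}, then $(W,u)$ is a $k$-solution for all large $k$. Since $W=V_k$ in $B_{R_{k+1}}\sm B_{R_k}$, we get $\Lambda_{R_k}(u)\leq\eta_k$ and thus $|u|\leq\eps_k$ in $B_{R_k}$. Letting $k\to\infty$ gives $u=0$. \qed

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

We keep the notation of Section~\ref{sec:non}. The assumption means $\mu\geq0$. Decreasing $s$ only strengthens the assertion, so we may assume $\mu=0$. Note that then $s>1$.

We show that the conclusion of Proposition~\ref{prop:barrier} holds for those $M$-solutions that satisfy $|u|\leq M\langle x\rangle^{-\nu}$. Choose $\rho_1,\dots,\rho_N$ as in \eqref{eq:radii} and put
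\[
 V:=\eps N^{-1/s}\sum_{j=1}^NV_{S(\rho_j)},\qquad R':=z:=w\rho_N .
\]
Define $a_j$ as before. The estimates \eqref{eq:flux} and \eqref{eq:test} remain valid, as their proofs used neither the other parts of the barrier nor the criticality of $p$. We apply \eqref{eq:test} with $j=N$. Now $F=0$ in $B_z\sm B_{2\rho_N}$ and $|D_N'|\leq Cz^n\rho_N^{1-n}$. Hence \eqref{eq:sign} and the decay of $u$ give for large $w$
\[
 \frac18\sum_{i=1}^Na_i\leq C\rho_N^{n-1}z^{-1-\nu}\cdot z^n\rho_N^{1-n}\cdot z^{-\nu}+o(1)\leq C .
\]
So $a_j\leq C/N$ for some $j$, and \eqref{eq:flux} yields
\[
 \Lambda_R(u)\leq CN^{-1}+CN^{-\frac{1}{\kappa s'}}\leq\eta
\]
for large $N$. We assemble these barriers exactly as in the proof of Theorem~\ref{thm:non}. A solution with the decay in question satisfies $|u|\leq k\langle x\rangle^{-\nu}$ for all large $k$, and therefore vanishes. \qed

\section{Appendix: Proof of Theorem~\ref{thm:LAP}}

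The kernel $\Psi_0$ is integrable and supported in $B_{3/4}$, and $A_j+B_{3/4}$ meets $A_k$ only if $|j-k|\leq1$. So Young's inequality gives the bound for $\Psi_0$. Since $t>\frac{2n}{n-1}$, we have $\Psi_1\in L^t(\R^n)$ and thus $\|\Psi_1*g\|_\infty\leq C\|g\|_{t'}\leq C\|g\|_{Y_t}$. The remaining bound follows by summation over $k$ from
\begin{equation}\label{eq:jk}
 \|\Psi_1*g\|_{L^t(A_j)}\leq C\,2^{j(\frac nt-\nu)}\,2^{\frac kt}\,\|g\|_{t'}\qquad\text{if }g=0\text{ outside }A_k .
\end{equation}

If $|j-k|\geq2$, then $|x-y|\geq2^{j-2}$ for $x\in A_j$ and $y\in A_k$. The decay of $\Psi_1$, \eqref{eq:AH} and $\Psi_0\in L^1(\R^n)$ give
\[
 \|\Psi_1*g\|_{L^\infty(A_j)}\leq C2^{-j\nu}\|g\|_1,\qquad \|\Psi_1*g\|_{L^2(A_j)}\leq C2^{\frac{j+k}{2}}\|g\|_2 .
\]
The Riesz--Thorin Theorem yields the constant $C2^{-j\nu(1-\frac2t)}2^{\frac{j+k}{t}}$, which is the one in \eqref{eq:jk}.

\medskip

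If $|j-k|\leq1$, we decompose the kernel as in the usual proof of the Stein--Tomas Theorem. With $\beta:=\zeta-\zeta(2\,\cdot)$ we have $\Psi_1=\sum_{l\geq1}\Psi^l$, where $\Psi^l:=\beta(2^{-l}\cdot)\Psi$ is supported in $\{2^{l-2}\leq|x|\leq2^l\}$. We claim that
\[
 \|\Psi^l*g\|_\infty\leq C2^{-l\nu}\|g\|_1,\qquad \|\Psi^l*g\|_2\leq C2^l\|g\|_2
\]
for all $g$. The first bound is clear. For the second we cut $g$ into pieces supported in cubes of diameter $2^l$. Their convolutions with $\Psi^l$ have boundedly overlapping supports. So after a translation we may assume that $g$ vanishes outside $B_{2^l}$. Then $\Psi^l*g$ vanishes outside $B_{2^{l+1}}$, and
\[
 \Psi^l*g(x)=\frac{1}{(2\pi)^{n/2}}\int_{\R^n}\hat\beta(\xi)\,e^{i2^{-l}\xi\cdot x}\,(\Psi*g_\xi)(x)\,d\xi,\qquad g_\xi(y):=e^{-i2^{-l}\xi\cdot y}g(y).
\]
The claim now follows from \eqref{eq:AH} and $\hat\beta\in L^1(\R^n)$. Interpolation gives
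\[
 \|\Psi^l*g\|_t\leq C2^{l(\frac{n+1}{t}-\nu)}\|g\|_{t'},
\]
and the exponent is positive because $t<\frac{2(n+1)}{n-1}$. For $|j-k|\leq1$ only the terms with $l\leq j+4$ contribute to \eqref{eq:jk}. Their sum is at most $C2^{j(\frac{n+1}{t}-\nu)}\|g\|_{t'}$, so \eqref{eq:jk} holds in this case as well.

\medskip

Finally let $g\in Y_t$. Interpolating the second inequality in \eqref{eq:AH} with the trivial $(L^1,L^\infty)$-bound we get
\[
 \|\widehat{g\one_{A_k}}\|_{L^t(S^{n-1})}\leq C2^{\frac kt}\|g\|_{L^{t'}(A_k)}.
\]
So $\hat g$ exists in $L^t(S^{n-1})\subset L^2(S^{n-1})$, with norm at most $C\|g\|_{Y_t}$. Together with $X_t\subset X_2$ this shows
\[
 \sup_{R\geq1}\frac1R\int_{B_R}\big(|\Psi_1*g|^2+|\mathcal Ag|^2\big)\,dx\leq C\|g\|_{Y_t}^2 .
\]
The equation $(-\Delta-1)(\Psi*g)=g$ and the asserted asymptotics hold for compactly supported $g$. Such functions are dense in $Y_t$, so the bounds just proved extend both statements to all $g\in Y_t$. \qed

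\begin{thebibliography}{99}

\bibitem{AH} S.~Agmon and L.~H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, \emph{J. Analyse Math.} 30 (1976), 1--38.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{CEW} H.~Chen, G.~Ev\'equoz and T.~Weth, Complex solutions and stationary scattering for the nonlinear Helmholtz equation, \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:1911.09557.

\bibitem{EW} G.~Ev\'equoz and T.~Weth, Dual variational methods and nonvanishing for the nonlinear Helmholtz equation, \emph{Adv. Math.} 280 (2015), 690--728.

\bibitem{GHSZ} J.~Gell-Redman, A.~Hassell, J.~Shapiro and J.~Zhang, Existence and asymptotics of nonlinear Helmholtz eigenfunctions, \emph{SIAM J. Math. Anal.} 52 (2020); arXiv:1908.04890.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

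\bibitem{GMT} M.~Grira, H.~Miyazaki and S.~Tayachi, Threshold for the existence of scattering states for inhomogeneous nonlinear Schr\"odinger equations without gauge invariance, arXiv:2609.06404.

\bibitem{Gut} S.~Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg--Landau equation, \emph{Math. Ann.} 328 (2004), 1--25.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I--III}, Springer, 1983--1985.

\bibitem{ISW} M.~Ikeda, M.~Sobajima and K.~Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems, \emph{J. Differential Equations} 267 (2019), 5165--5201.

\bibitem{IJ} A.~D.~Ionescu and D.~Jerison, On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials, \emph{Geom. Funct. Anal.} 13 (2003), 1029--1081.

\bibitem{Man} R.~Mandel, Uncountably many solutions for nonlinear Helmholtz and curl-curl equations, \emph{Adv. Nonlinear Stud.} 19 (2019), 569--593. Results are numbered as in arXiv:1811.08168.

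\bibitem{MMP} R.~Mandel, E.~Montefusco and B.~Pellacci, Oscillating solutions for nonlinear Helmholtz equations, \emph{Z. Angew. Math. Phys.} 68 (2017), Art.~121.

\bibitem{MSY} R.~Mandel, D.~Scheider and T.~Ye\c{s}il, Dual variational methods for a nonlinear Helmholtz equation with sign-changing nonlinearity, \emph{Calc. Var. Partial Differential Equations} 60 (2021), Art.~133.

\bibitem{MP} E.~Mitidieri and S.~I.~Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{MS} H.~Miyazaki and M.~Sobajima, Threshold for the existence of scattering states for nonlinear Schr\"odinger equations without gauge invariance, arXiv:2503.07983.

\bibitem{Str} W.~A.~Strauss, Nonlinear scattering theory at low energy, \emph{J. Funct. Anal.} 41 (1981), 110--133.

\bibitem{WY} T.~Weth and T.~Ye\c{s}il, Fourier extension estimates for symmetric functions and applications to nonlinear Helmholtz equations, \emph{Ann. Mat. Pura Appl. (4)} 200 (2021), 2423--2454.

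\bibitem{YZ} B.~Yordanov and Q.~S.~Zhang, Finite time blow up for critical wave equations in high dimensions, \emph{J. Funct. Anal.} 231 (2006), 361--374.

\end{thebibliography}

\end{document}
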